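\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[Superreflexivity and uniformly continuous selections]{Superreflexivity and the uniform selection and splitting problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the uniform version of Michael's selection theorem characterizes superreflexivity. A Banach space $E$ has an equivalent uniformly convex norm if and only if every uniformly continuous set-valued mapping into $E$, with closed convex images of uniformly bounded diameter, has a uniformly continuous selection. The uniform versions of the Dugundji and Bartle--Graves theorems, required for all subspaces of $E$, characterize the same class. We also solve the Repov\v{s}--Semenov splitting problem for uniformly continuous selections which stay uniformly inside the images. For a given linear surjection the answer is affirmative exactly when its kernel is superreflexive.
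\end{abstract}
\maketitle

\section{Introduction}

Three classical theorems produce continuous mappings in an arbitrary Banach space. Michael's theorem \cite{Mi} gives selections of convex-valued mappings, Dugundji's theorem \cite{Du} gives retractions onto closed convex sets, and the Bartle--Graves theorem \cite{BG} gives right inverses of linear surjections. None of them provides a modulus of continuity. In approximation theory and in questions of stability such a modulus is often the main point, and it is usually obtained from uniform convexity.

In infinite dimensions one cannot choose a point from every bounded closed convex set in a uniformly continuous way \cite{PY}, so the diameters of the sets have to be bounded. With this restriction, uniformly continuous selections exist in uniformly convex spaces; see \cite{Sk} and \cite[Chapters 1, 2]{BL}. In these spaces there are also uniformly continuous retractions of neighborhoods onto convex sets \cite{Li,BL}. A surjection with a uniformly convex kernel has a uniformly continuous right inverse on the unit ball \cite{K1}. In the opposite direction there are particular examples. Kalton showed that the quotient map $\ell_\infty\to\ell_\infty/c_0$ has no uniformly continuous right inverse \cite{K2}, and found a subspace of $L_1$ whose unit ball is not an absolute uniform retract \cite{K3}. We ask whether uniform convexity, up to a change of norm, is \emph{necessary} for the positive results.

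All spaces are real. A Banach space is \emph{superreflexive} if it has an equivalent uniformly convex norm. We write $B_r(a)$ for a closed ball, $\C(E)$ for the family of nonempty bounded closed convex subsets of $E$, and $h$ for the Hausdorff distance. The sum $E_1\oplus E_2$ carries the maximum norm.

\begin{definition}
Let $(T,\rho)$ be a metric space. A mapping $F:T\to\C(E)$ is \emph{admissible} if it is uniformly continuous with respect to $h$ and $\sup_{t}\diam F(t)<\infty$.
\end{definition}

\begin{definition}[cf.\ \cite{Is}]
A metric space $C$ is an \emph{absolute neighborhood uniform retract} (ANRU) if, for every metric space $M$ containing $C$ isometrically, there are $r>0$ and a uniformly continuous retraction of $\{x\in M\mid \dist(x,C)<r\}$ onto $C$.
\end{definition}

The splitting problem is due to Repov\v{s} and Semenov \cite{RS}. One is given convex-valued mappings $F_i$ into $E_i$, a linear surjection $L:E_1\oplus E_2\to E$ and a selection $f$ of $L(F_1,F_2)$. One looks for selections $f_i$ of $F_i$, as regular as $f$, with $f=L(f_1,f_2)$. Without further assumptions this is impossible already in $\R^3$ \cite{BR1}. Balashov and Repov\v{s} \cite{BR2} obtained uniformly continuous splittings when the spaces and the images are uniformly convex and $\ker L$ is transversal to both summands. They also proved that nontrivial uniformly convex sets exist only in superreflexive spaces. It remained possible that some other method would work outside this class.

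We show that no method does. By Theorem \ref{main}, all admissible mappings into $E$ have uniformly continuous selections if and only if $E$ is superreflexive. The same theorem gives the converses of the results on retractions and right inverses. By Theorem \ref{split}, all uniformly interior selections split along $L$ if and only if $\ker L$ is superreflexive. The new content is necessity. It rests on Theorem \ref{bad}, which applies to every non-superreflexive space, including the reflexive ones and those of type 2.

The main tool is the equal signs additive norm of Brunel and Sucheston \cite{BS1,BS2}. The work closest in method is the recent proof \cite{OA} that nontrivial Markov type implies superreflexivity. There this norm is combined with Ramsey's theorem and with homeomorphisms of the line that commute with the unit shift, to build random walks with large displacement. We use these three ingredients for a different purpose. From a uniformly continuous selection we extract an almost invariant signed measure for two homeomorphisms of the circle which admit no such measure. Other borrowed ideas are credited where they appear.

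\section{Non-superreflexive spaces and their properties}

We shall construct a mapping which is Lipschitz at large distances but lies at infinite distance from every uniformly continuous mapping. Its finite-dimensional pieces are the following. Graphs may be infinite or disconnected. We identify a graph with its vertex set and denote its path distance by $d$.

\begin{definition}
Let $X$ be a finite-dimensional normed space, $n$ a positive integer and $c>0$. An \emph{$(n,c)$-obstruction} in $X$ is a graph $G$ with a mapping $f:G\to X$ such that
\begin{equation}\label{coarse}
\|f(s)-f(t)\|\le 1+\frac{d(s,t)}{n},\qquad s,t\in G,
\end{equation}
and such that for every $g:G\to X$ with $\sup\|g-f\|\le n$ there is an edge $st$ with $\|g(s)-g(t)\|>c$.
\end{definition}

We begin with $\ell_1$. Kernels of quotient maps on $\ell_1$ were used for related purposes by Kalton \cite{K3}, and averaging over translations goes back to \cite{Li}. The last step of the proof is the non-amenability of large cubes, cf.\ \cite{No}.

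\begin{lemma}\label{l1}
For every $n$ there are $m$ and a subspace of $\ell_1^m$ which has an $(n,\frac1{100})$-obstruction.
\end{lemma}

\begin{proof}
Put $c=\frac1{100}$, $r=8(n+1)$ and $k=8r$. Let $V=\{0,1\}^k$ be the cube with the Hamming distance $|v-z|$. Let $\E$ be its set of edges, each edge $e$ being oriented from $e^-$ to $e^+$. On $W=\R^V\oplus\R^{\E}$ define a norm and an operator $Q:W\to\R^V$ by
\[
\|(a,b)\|=\sum_{v}|a_v|+\frac1r\sum_{e}|b_e|,\qquad
Q(a,b)=a+\sum_e b_e(\delta_{e^+}-\delta_{e^-}),
\]
where $\delta$ denotes unit vectors. Then $W$ is isometric to some $\ell_1^m$. Put $X=\ker Q$.

The vertices of $G$ are the points $w\in W$ with $Qw=\delta_v$ for some $v\in V$. Two of them are adjacent if their distance is at most $1/r$. For $Qw=\delta_v$ put $f(w)=\frac12(w-(\delta_v,0))\in X$. Then $\|f(w)-f(w')\|\le1+\frac12\|w-w'\|$, which gives \eqref{coarse}.

Suppose that $g:G\to X$ is within $n$ of $f$ and changes by at most $c$ along every edge. Put $y(w)=w-2g(w)$. Then $Qy(w)=Qw$, $\|y(w)\|\le2n+1$, and $y$ changes by at most $2c+1/r$ along every edge. Fix an invariant mean on the abelian group $X$. Let $y_v\in W$ be the coordinatewise mean of the function $x\mapsto y((\delta_v,0)+x)$; it lies in the closed convex hull of the values. If $e$ goes from $v$ to $v'$, then $(\delta_v,\delta_e)-(\delta_{v'},0)\in X$. Hence $y_{v'}$ is also the mean of $y((\delta_v,\delta_e)+x)$, and we obtain
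\begin{equation}\label{lift}
Qy_v=\delta_v,\qquad \|y_v\|\le 2n+1,\qquad \|y_v-y_{v'}\|\le2c+\frac1r\quad\text{if }|v-v'|=1.
\end{equation}

For a coordinate $j\in V$ put $o_j=j$ and $\lambda_j=1$. For $j\in\E$ put $o_j=j^-$ and $\lambda_j=1/r$. Pairing $Qy_v=\delta_v$ with the function $z\mapsto(1-|v-z|/r)_+$ gives
\[
1\le\sum_{j:\ |v-o_j|\le r}\lambda_j|y_v(j)|.
\]
Define $\xi_j(v)=\lambda_j|y_v(j)|\min\{1,(2-|v-o_j|/r)_+\}$. Then $\sum_j\xi_j(v)\ge1$. By \eqref{lift}, for $|v-v'|=1$,
\begin{equation}\label{small}
\sum_j|\xi_j(v)-\xi_j(v')|\le 2c+\frac{2n+2}{r}=2c+\frac14<1.
\end{equation}
A vertex at distance $i$ from $o_j$ has $i$ neighbors closer to $o_j$ and $k-i$ neighbors farther from it. Since $\xi_j(v)=0$ for $|v-o_j|\ge2r$,
\[
\sum_{e\in\E}|\xi_j(e^+)-\xi_j(e^-)|\ge\sum_v(k-2|v-o_j|)\,\xi_j(v)\ge\frac k2\sum_v\xi_j(v).
\]
Summing over $j$, the right side gives at least $k2^{k-1}$, which is the number of edges. This contradicts \eqref{small}.
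\end{proof}

For general spaces we need the theorem of Brunel and Sucheston \cite{BS1,BS2}; see also \cite{OR}, and \cite[Appendix A]{OA} for a proof in this form. \emph{If $E$ is not superreflexive, then there is a norm $\nu$ on the finitely supported sequences with the following properties. Inserting a zero term does not change $\nu$. Replacing two neighboring terms by their sum does not increase $\nu$. Every finite coordinate span embeds into $E$ with distortion arbitrarily close to $1$.}

Normalize $\nu$ by $\nu(1,-1)=1$. For $x\in\R^m$ put
\[
\|x\|_Z=\nu(x_1,\,x_2-x_1,\,\dots,\,x_m-x_{m-1},\,-x_m).
\]
The spaces $Z_m=(\R^m,\|\cdot\|_Z)$ embed into $E$ with distortion at most $2$, and:
\begin{itemize}
\item[(Z1)] deleting a term of $x$ does not increase $\|x\|_Z$;
\item[(Z2)] repeating a term, or attaching a zero at either end, does not change $\|x\|_Z$;
\item[(Z3)] $\|(1)\|_Z=1$.
\end{itemize}
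In particular $|x_i|\le\|x\|_Z$. Let $A_N=\|(1,0,\dots,1,0)\|_Z$, with $N$ pairs. Then $1\le A_N\le A_{N+1}$. Lemmas \ref{avg} and \ref{circle} use only (Z1)--(Z3).

\begin{lemma}\label{avg}
For $x=(p_1,q_1,\dots,p_N,q_N)$ we have
\[
\Bigl|\frac1N\sum_{k=1}^N(q_k-p_k)\Bigr|\le\frac{3\|x\|_Z}{A_N}.
\]
\end{lemma}

\begin{proof}
A cyclic shift of $x$ is the sum of a final segment of $x$ followed by zeros and an initial segment preceded by zeros. So its norm is at most $2\|x\|_Z$. Averaging the shifts by an even number of places, we get $\|(p,q,\dots,p,q)\|_Z\le2\|x\|_Z$, where $p$ and $q$ are the means of the $p_k$ and the $q_k$. Now subtract the constant sequence $(q,\dots,q)$, whose norm is $|q|\le\|x\|_Z$.
\end{proof}

\begin{corollary}\label{tri}
If $\sup A_N<\infty$ or $\inf A_N/N>0$, then every $\ell_1^m$ embeds into $E$ with distortion at most $2$.
\end{corollary}

\begin{proof}
For $y\in\R^N$ let $|||y|||=\|(y_1,0,\dots,y_N,0)\|_Z$. By (Z1) and (Z2) this norm does not increase when some of the $y_k$ are replaced by zeros. If $A_N\le A$ for all $N$, it follows by convexity that $\|y\|_\infty\le|||y|||\le2A\|y\|_\infty$. Recall that $\ell_1^m$ embeds isometrically into $\ell_\infty^{2^m}$. If $A_N\ge aN$ for all $N$, apply Lemma \ref{avg} to the positive and negative parts of $y$ to get $\frac a6\|y\|_1\le|||y|||\le\|y\|_1$.

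In both cases the spaces $\ell_1^m$ embed into $E$ with bounded distortion. By the theorem of James and Giesy \cite{Gi}, they then embed with distortion arbitrarily close to $1$.
\end{proof}

The next lemma treats the remaining case and is the main step. Averages of nested convex hulls, like the set $K$ below, were used by Isbell \cite{Is}.

\begin{lemma}\label{circle}
Suppose that $A_N\to\infty$ and $\inf A_N/N=0$. Then for every $n$ some $Z_m$ has an $(n,\frac1{100})$-obstruction.
\end{lemma}

\begin{proof}
Put $c=\frac1{100}$. Choose $N$ with $n+1\le A_N\le N/(8n)$, and put $D=2A_N$.

\emph{Step functions.} Let $\chi_s$ be the indicator function of $[s,\infty)$, and let $Z$ be the linear span of all $\chi_s$, $s\in\R$. For $u\in Z$ put
\[
\|u\|=\|(u(s_1),\dots,u(s_l))\|_Z,
\]
where the list $s_1<\dots<s_l$ contains all jump points of $u$. By (Z2) this norm does not depend on the list. By (Z1), for an arbitrary increasing list the right side is at most $\|u\|$. In particular $|u(s)|\le\|u\|$.

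For $S\subset\R$ let $Z(S)$ be the span of the $\chi_s$, $s\in S$. The space $Z(\{1,\dots,m\})$ is isometric to $Z_m$. A strictly increasing map $\sigma:S\to\R$ induces a linear isometry $\sigma_*:Z(S)\to Z$ by $\sigma_*\chi_s=\chi_{\sigma(s)}$. It satisfies $(\sigma_*u)(\sigma(s))=u(s)$ for $s\in S$.

\emph{An almost invariant convex set.} For $\theta\in\R$ let $u_\theta=\sum_{k=1}^N\chi_{\theta+k}$. We have $\|u_\theta-u_{\theta'}\|=A_N$ if $0<|\theta-\theta'|<1$, and $\|u_\theta-u_{\theta+1}\|=1$. Therefore
\begin{equation}\label{orbit}
\|u_\theta-u_{\theta'}\|\le A_N+|\theta-\theta'|.
\end{equation}
Let $\gamma_1(x)=x+\frac13$. Let $\gamma_2$ be the homeomorphism of $\R$ with $\gamma_2(k)=k$ and $\gamma_2(k+\frac13)=k+\frac23$ for all integers $k$, affine between these points. Each $\gamma\in\{\gamma_1^{\pm1},\gamma_2^{\pm1}\}$ moves points by at most $\frac13$ and commutes with the unit shift. Thus $\gamma_*u_\theta=u_{\gamma(\theta)}$.

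Let $\Theta_j$ be the set of images of $0$ under compositions of at most $j$ of these four maps. Put
\[
P_j=\conv\{u_\theta\mid\theta\in\Theta_j\},\qquad K=\frac1n(P_1+\dots+P_n).
\]
Then $u_0\in P_j\subset P_{j+1}$, $\gamma_*P_j\subset P_{j+1}$ and $u_0\in K\subset P_{n+1}$. By \eqref{orbit}, $\diam P_{n+1}\le A_N+\frac23(n+1)\le D$.

Let $x=\frac1n\sum x_j$ with $x_j\in P_j$. If we replace the term $\gamma_*x_n$ in $\gamma_*x$ by $u_0$, we get a point of $K$ within $D/n$ of $\gamma_*x$. The same holds for $\gamma^{-1}$, and $\gamma_*$ is an isometry. Hence
\begin{equation}\label{inv}
h(K,(\gamma_i)_*K)\le D/n,\qquad i=1,2.
\end{equation}

\emph{The graph.} Choose a finite set $S$ which contains $0,\frac13,\frac23,\dots,N$ and satisfies $K\subset Z(S)$. Put $S'=S\cup\gamma_1(S)\cup\gamma_2(S)$. Split the cube
\[
\Omega=\{v\in\R^S\mid |v(s)-u_0(s)|\le nD\ \text{ for all } s\in S\}
\]
into finitely many pieces of diameter at most $c$ in the maximum norm. By the finite Ramsey theorem there is an $m$ with the following property. Whenever the $|S|$-element subsets of $\{1,\dots,m\}$ are colored by these pieces, some set of $|S'|$ elements has all its $|S|$-element subsets of one color.

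The vertices of $G$ are the strictly increasing maps $\sigma:S\to\{1,\dots,m\}$. Two of them are adjacent if $h(\sigma_*K,\sigma'_*K)\le D/n$. Put $f(\sigma)=\sigma_*u_0/D\in Z(\{1,\dots,m\})$. Since
\[
\|\sigma_*u_0-\sigma'_*u_0\|\le D+h(\sigma_*K,\sigma'_*K),
\]
condition \eqref{coarse} holds.

\emph{The contradiction.} Suppose that $g:G\to Z(\{1,\dots,m\})$ is within $n$ of $f$ and changes by at most $c$ along every edge. Put $w_\sigma=Dg(\sigma)$ and $v_\sigma(s)=w_\sigma(\sigma(s))$ for $s\in S$. Then $v_\sigma\in\Omega$. Color the set $\sigma(S)$ by the piece containing $v_\sigma$. Let $\pi$ be the increasing bijection of $S'$ onto a set whose $|S|$-element subsets have one color. Consider the vertices
\[
\sigma_0=\pi|_S,\qquad\sigma_1=\pi\circ\gamma_1|_S,\qquad\sigma_2=\pi\circ\gamma_2|_S,
\]
and write $w_i=w_{\sigma_i}$, $v_i=v_{\sigma_i}$. As $\pi_*$ is an isometry on $Z(S')$, \eqref{inv} shows that $\sigma_1$ and $\sigma_2$ are adjacent or equal to $\sigma_0$. Thus, for $i=1,2$,
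\begin{equation}\label{two}
\|w_i-w_0\|\le 2cA_N,\qquad \max_{s\in S}|v_i(s)-v_0(s)|\le c.
\end{equation}

Let $I=[a,b]\ne[0,1]$ be an interval with endpoints in $\{0,\frac13,\frac23,1\}$. For $w\in Z$ put
\[
\mu(w,I)=\frac1N\sum_{k=0}^{N-1}\bigl(w(\pi(b+k))-w(\pi(a+k))\bigr).
\]
The points $\pi(a),\pi(b),\pi(a+1),\pi(b+1),\dots$ increase. So Lemma \ref{avg} and the first inequality in \eqref{two} give
\[
|\mu(w_i,I)-\mu(w_0,I)|\le6c .
\]
Suppose that $\gamma_i(I)$ is again an interval of this kind. Since $\gamma_i$ commutes with the unit shift,
\[
\mu(w_i,\gamma_i(I))=\frac1N\sum_{k=0}^{N-1}\bigl(v_i(b+k)-v_i(a+k)\bigr).
\]
By the second inequality in \eqref{two}, this is within $2c$ of $\mu(w_0,I)$. Altogether,
\begin{equation}\label{measure}
|\mu(w_0,\gamma_i(I))-\mu(w_0,I)|\le8c .
\end{equation}

Let $\mu_j=\mu(w_0,[\frac{j-1}3,\frac j3])$ for $j=1,2,3$. Applying \eqref{measure} to $\gamma_1$ gives $|\mu_2-\mu_1|\le8c$ and $|\mu_3-\mu_2|\le8c$. The map $\gamma_2$ takes $[0,\frac13]$ onto $[0,\frac23]$, and $\mu(w_0,[0,\frac23])=\mu_1+\mu_2$. So \eqref{measure} also gives $|\mu_2|\le8c$. Hence $\mu_1+\mu_2+\mu_3\le40c<\frac12$.

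On the other hand, this sum telescopes. Since $u_0(0)=0$, $u_0(N)=N$ and $v_0\in\Omega$,
\[
\mu_1+\mu_2+\mu_3=\frac{v_0(N)-v_0(0)}N\ge1-\frac{2nD}{N}\ge\frac12 .
\]
This is a contradiction.
\end{proof}

\begin{corollary}\label{all}
If $E$ is not superreflexive, then for every $n$ some finite-dimensional subspace of $E$ has an $(n,\frac1{200})$-obstruction.
\end{corollary}

\begin{proof}
By Lemma \ref{l1}, Corollary \ref{tri} and Lemma \ref{circle}, there are a space $X$ with a $(2n,\frac1{100})$-obstruction $(G,f)$ and a linear map $U:X\to E$ with $\frac12\|x\|\le\|Ux\|\le\|x\|$. Then $(G,Uf)$ is the required obstruction in $U(X)$.
\end{proof}

An obstruction can always be moved to a cube. We use the mod $2$ homology cover, as in \cite{AGS}.

\begin{lemma}\label{cube}
Let $X$ have an $(n,c)$-obstruction. Then there are a set $T\subset\{0,\frac1n\}^k\subset\ell_1^k$, for some $k$, and a mapping $f:T\to X$ with $\|f(s)-f(t)\|\le1+\|s-t\|_1$, such that the following holds. For every $g:T\to X$ with $\sup\|g-f\|\le n$ there are $s,t\in T$ with $\|s-t\|_1=\frac1n$ and $\|g(s)-g(t)\|>c$.
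\end{lemma}

\begin{proof}
Let $(G,f_0)$ be an obstruction. The mappings within $n$ of $f_0$ form a compact set in the product topology. It is covered by the open sets $\{g\mid\|g(s)-g(t)\|>c\}$, where $st$ is an edge. So a finite subgraph is already an obstruction, and then so is one of its components. We may thus assume that $G$ is finite and connected.

Fix a vertex $t_0$. Let $T$ consist of those sets $z$ of edges for which the set of vertices of odd degree in $z$ has the form $\{t_0\}\triangle\{p(z)\}$ with $p(z)\in G$. Identify $z$ with $\frac1n$ times its indicator function. The mapping $p:T\to G$ is onto. The set $z\triangle z'$ contains a path from $p(z)$ to $p(z')$, so $d(p(z),p(z'))/n\le\|z-z'\|_1$. Put $f=f_0\circ p$.

Let $g$ be within $n$ of $f$, and let $g_0(t)$ be the average of $g$ over $p^{-1}(t)$. Then $g_0$ is within $n$ of $f_0$, so it changes by more than $c$ along some edge $e=st$. Since $z\mapsto z\triangle\{e\}$ is a bijection of $p^{-1}(s)$ onto $p^{-1}(t)$, we have $\|g(z)-g(z\triangle\{e\})\|>c$ for some $z\in p^{-1}(s)$.
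\end{proof}

\begin{theorem}\label{bad}
Let $E$ be a Banach space which is not superreflexive. Then there are a separable closed subspace $Y\subset E$, a countable metric space $(T,\rho)$ and a mapping $f:T\to Y$ such that
\begin{equation}\label{large}
\|f(s)-f(t)\|\le1+\rho(s,t),\qquad s,t\in T,
\end{equation}
and $\sup_t\|g(t)-f(t)\|=\infty$ for every uniformly continuous $g:T\to Y$. Moreover, $(T,\sqrt\rho)$ is isometric to a subset of $\ell_2$.
\end{theorem}

\begin{proof}
We choose closed subspaces $E=E_1\supset E_2\supset\cdots$ of finite codimension and finite-dimensional subspaces $X_n\subset E_n$. The space $E_n$ is not superreflexive, so by Corollary \ref{all} we can choose $X_n\subset E_n$ with a $(4n,\frac1{200})$-obstruction. Next take finitely many functionals of norm one whose maximum is at least $\frac12\|x\|$ at every $x\in X_1+\dots+X_n$. Let $E_{n+1}$ be their common kernel in $E_n$. Then
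\[
\|x\|\le2\|x+y\|,\qquad x\in X_1+\dots+X_n,\quad y\in E_{n+1}.
\]
Let $Y$ be the closed span of all the $X_n$. The last inequality shows that there are projections $\Pi_n:Y\to X_n$ of norm at most $4$.

Let $f_n:T_n\to X_n$ be given by Lemma \ref{cube}, and put $R_n=1+\max\|f_n\|$. Place the sets $T_n$ on disjoint blocks of coordinates in $\ell_1$. Translate each $T_n$ by $R_n$ along one further coordinate reserved for it. Let $T$ be the union, with the metric $\rho$ of $\ell_1$, and let $f=f_n$ on $T_n$. Points of $T_n$ and $T_{n'}$, $n\ne n'$, are at distance at least $R_n+R_{n'}$, so \eqref{large} holds. Every coordinate takes at most one nonzero value on $T$, and this value is positive. Hence the coordinatewise square root embeds $(T,\sqrt\rho)$ isometrically into $\ell_2$.

Let $g:T\to Y$ and $\sup\|g-f\|\le R<\infty$. For $n\ge R$ the mapping $\Pi_ng$ is within $4n$ of $f_n$ on $T_n$. So there are $s,t\in T_n$ with $\rho(s,t)=\frac1{4n}$ and $\|g(s)-g(t)\|>\frac1{800}$. Thus $g$ is not uniformly continuous.
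\end{proof}

\section{Applications to selections, retractions and the splitting problem}

The first three lemmas are standard, cf.\ \cite{AC,BL,K1}. We prove them in the form needed here.

\begin{lemma}\label{inter}
Let $\Lambda:X\to V$ be a continuous linear operator between Banach spaces. Let $F:T\to\C(X)$ be admissible, $f:T\to V$ uniformly continuous, and $r>0$.
\begin{itemize}
\item[(a)] If $B_r(f(t))\subset\Lambda F(t)$ for all $t$, then $H(t)=F(t)\cap\Lambda^{-1}(f(t))$ is admissible.
\item[(b)] If $\dist(f(t),\Lambda F(t))<r$ for all $t$, then $H(t)=\{x\in F(t)\mid\|\Lambda x-f(t)\|\le2r\}$ is admissible.
\end{itemize}
\end{lemma}

\begin{proof}
Let $M=\sup\diam F(t)$. Let $\delta$ exceed both $h(F(t),F(t'))$ and $\|f(t)-f(t')\|$, and put $\kappa=(\|\Lambda\|+1)\delta$. For $x\in H(t)$ choose $x'\in F(t')$ with $\|x-x'\|\le\delta$. Put $e=\Lambda x'-f(t')$.

In case (a) we have $\|e\|\le\kappa$; choose $z\in F(t')$ with $\Lambda z=f(t')-re/\kappa$. In case (b) we have $\|e\|\le2r+\kappa$; choose $z\in F(t')$ with $\|\Lambda z-f(t')\|\le r$. In both cases the point $(rx'+\kappa z)/(r+\kappa)$ belongs to $H(t')$, and it lies within $\delta+\kappa M/r$ of $x$. By symmetry, $h(H(t),H(t'))\le\delta+\kappa M/r$.
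\end{proof}

\begin{lemma}\label{near}
Let $C$ be a nonempty closed convex subset of a Banach space $X$. Put $H_C(x)=C\cap B_{2\dist(x,C)}(x)$. Then $h(H_C(x),H_C(x'))\le21\|x-x'\|$ for all $x,x'\in X$.
\end{lemma}

\begin{proof}
Let $\delta=\|x-x'\|$, $a=\dist(x',C)$ and $y\in H_C(x)$. Then $\|y-x'\|\le2a+3\delta$. If $a=0$, the point $x'\in H_C(x')$ is within $3\delta$ of $y$. If $a>0$, choose $z\in C$ with $\|z-x'\|\le\frac32a$, and put $y'=(ay+6\delta z)/(a+6\delta)$. Then $\|y'-x'\|\le2a$ and $\|y'-y\|\le21\delta$.
\end{proof}

\begin{lemma}\label{center}
Let $Y$ be a superreflexive closed subspace of a Banach space $X$. There are constants $q\ge2$ and $C_0$, and a choice of points $s(K)\in K$ for all $K\in\C(X)$ lying in translates of $Y$, such that
\[
\|s(K)-s(K')\|\le C_0\bigl(h(K,K')+M^{1-1/q}h(K,K')^{1/q}\bigr)
\]
whenever $\diam K\le M$ and $\diam K'\le M$.
\end{lemma}

\begin{proof}
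By Pisier's theorem \cite{Pi}, $Y$ has an equivalent norm $|\cdot|$ such that, for some $q\ge2$ and $\kappa>0$,
\[
\Bigl|\frac{x+y}2\Bigr|^q+\kappa|x-y|^q\le\frac{|x|^q+|y|^q}2 .
\]
First let $K,K'\subset Y$, and measure all distances in this norm. Put $r_K(x)=\sup_{y\in K}|x-y|$ and $r(K)=\inf_{x\in K}r_K(x)$. For $x,x'\in K$ we get
\begin{equation}\label{uc}
\kappa|x-x'|^q\le\tfrac12\bigl(r_K(x)^q+r_K(x')^q\bigr)-r(K)^q .
\end{equation}
So minimizing sequences are Cauchy, and $r_K$ has a unique minimum point $s(K)$ on $K$.

Let $h(K,K')<\delta$, and choose $x\in K$ with $|x-s(K')|<\delta$. Then $r_K(x)\le r(K')+2\delta\le r(K)+4\delta$, and also $r_K(x)\le M$. By \eqref{uc}, $\kappa|x-s(K)|^q\le2qM^{q-1}\delta$. This gives the estimate for subsets of $Y$.

The mapping $s$ commutes with translations by $Y$. So for $K$ in a translate of $Y$ the point $s(K)=x+s(K-x)$ does not depend on $x\in K$. If $h(K,K')<\delta$, choose $x\in K$ and $x'\in K'$ with $\|x-x'\|<\delta$. Then $h(K-x,K'-x')<2\delta$, and the estimate follows from the case already proved.
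\end{proof}

\begin{theorem}\label{main}
For a Banach space $E$ the following conditions are equivalent.
\begin{itemize}
\item[(i)] $E$ is superreflexive.
\item[(ii)] For every metric space $T$, every admissible mapping $F:T\to\C(E)$ has a uniformly continuous selection.
\item[(iii)] The same holds for every countable subset $T$ of $\ell_2$.
\item[(iv)] Every nonempty closed convex subset of $E$ is an ANRU.
\item[(v)] Every closed linear subspace of $E$ is an ANRU.
\item[(vi)] Every continuous linear surjection between Banach spaces, whose kernel is isomorphic to a subspace of $E$, has a uniformly continuous right inverse on the unit ball.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (i), and let $s$ be as in Lemma \ref{center}. Then $s\circ F$ is the selection required in (ii).

To prove (iv), let $C\subset E$ be closed and convex, and let $M\supset C$ be a metric space. Regard $E$ as a subspace of some $\ell_\infty(I)$. Extend the inclusion $C\to\ell_\infty(I)$, coordinate by coordinate, to a $1$-Lipschitz mapping $\iota:M\to\ell_\infty(I)$. By Lemmas \ref{near} and \ref{center}, $x\mapsto s(H_C(\iota x))$ is a uniformly continuous retraction of $\{x\mid\dist(x,C)<1\}$ onto $C$.

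To prove (vi), let $\Lambda:X\to V$ be such a surjection. Choose $R$ with $\Lambda B_R(0)\supset B_2(0)$. By Lemma \ref{inter}(a), the mapping $v\mapsto B_R(0)\cap\Lambda^{-1}(v)$ is admissible on the unit ball of $V$. Now apply Lemma \ref{center} with $Y=\ker\Lambda$.

Clearly (ii) implies (iii), and (iv) implies (v). It remains to show that (iii), (v) and (vi) all fail if $E$ is not superreflexive. Take $Y$, $T$ and $f$ from Theorem \ref{bad}, and regard $Y$ as a subspace of $\ell_\infty$. Define $\tilde f:T\to\ell_\infty$ by its coordinates
\[
\tilde f_j(t)=\inf_{t'\in T}\bigl(f_j(t')+\rho(t',t)\bigr).
\]
This mapping is $1$-Lipschitz, and $\|\tilde f(t)-f(t)\|\le1$ by \eqref{large}. We show that each of the three conditions gives a uniformly continuous $g:T\to Y$ at bounded distance from $f$, which is impossible.

By Lemma \ref{near}, the mapping $F(t)=H_Y(\tilde f(t))$ is Lipschitz. Its images lie in $Y\cap B_3(f(t))$, so it is admissible. The metrics $\rho$ and $\sqrt\rho$ are uniformly equivalent. Hence (iii) gives a uniformly continuous selection $g$, and $\|g-f\|\le3$.

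Under (v) there is a uniformly continuous retraction $P$ of $\{x\in\ell_\infty\mid\dist(x,Y)<2r\}$ onto $Y$, for some $r>0$. Put $g(t)=r^{-1}P(r\tilde f(t))$. The segment from $rf(t)$ to $r\tilde f(t)$ lies in the domain of $P$ and has length at most $r$. Since $P$ is uniformly continuous and fixes $rf(t)$, the difference $g-f$ is bounded.

Under (vi) the quotient map $Q:\ell_\infty\to\ell_\infty/Y$ has a uniformly continuous right inverse $\varphi$ on the unit ball, and $\varphi$ is necessarily bounded. As $\|Q\tilde f(t)\|\le1$, we can take $g(t)=\tilde f(t)-\varphi(Q\tilde f(t))$.
\end{proof}

\begin{corollary}
If a point can be selected from each closed convex subset of $E$ of diameter at most $1$ in a uniformly continuous way, then it can be selected in a H\"older continuous way.
\end{corollary}

\begin{proof}
After scaling, such a choice gives (ii). So $E$ is superreflexive, and Lemma \ref{center} applies.
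\end{proof}

\begin{example}
Subspaces cannot be omitted from (v) and (vi). The space $\ell_\infty$ is an ANRU and is complemented in every space containing it, but it is not superreflexive.

For some classical spaces, however, the space itself is a counterexample. Let $J$ be the James space of null sequences, with the equivalent norm
\[
\|x\|=\sup_{0\le p_1<\dots<p_l}\Bigl(\frac12\sum_{i<l}(x_{p_{i+1}}-x_{p_i})^2\Bigr)^{1/2},\qquad x_0=0.
\]
On finite sequences this norm satisfies (Z1)--(Z3), and $A_N=\sqrt N$. The coordinate projections $J\to Z_m$ have norm one. By Lemma \ref{circle}, the proof of Theorem \ref{bad} works with $Y=J$ and with suitable $Z_m$ as the spaces $X_n$. Hence $J$ is not an ANRU, and the quotient map $\ell_\infty\to\ell_\infty/J$ has no uniformly continuous right inverse on the unit ball.

Likewise, applying Theorem \ref{main} to James's nonreflexive space of type 2 \cite{Ja}, we obtain a space of type 2 which is not an ANRU.
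\end{example}

\begin{remark}
As in \cite{BR2}, we bound the diameters of the images and not their positions. We make no claim about the smaller class of mappings whose images all lie in one ball.
\end{remark}

We turn to the splitting problem. The example in \cite{BR1} shows that some condition on the images or on the selection is needed. We leave the shape of the images free and require the selection to stay away from the boundary.

\begin{theorem}\label{split}
Let $E_1$, $E_2$, $E$ be Banach spaces and $L:E_1\oplus E_2\to E$ a continuous linear surjection. The following conditions are equivalent.
\begin{itemize}
\item[(a)] The space $\ker L$ is superreflexive.
\item[(b)] Let $T$ be a metric space, let $F_i:T\to\C(E_i)$, $i=1,2$, be admissible, and let $f:T\to E$ be uniformly continuous. Suppose that for some $r>0$
\[
B_r(f(t))\subset L(F_1(t),F_2(t)),\qquad t\in T .
\]
Then there are uniformly continuous selections $f_i$ of $F_i$ with $f=L(f_1,f_2)$.
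\end{itemize}
\end{theorem}

\begin{proof}
Assume (a). By Lemma \ref{inter}(a), the mapping
\[
H(t)=(F_1(t)\times F_2(t))\cap L^{-1}(f(t))
\]
is admissible. Its images lie in translates of $\ker L$, so we can put $(f_1(t),f_2(t))=s(H(t))$, with $s$ from Lemma \ref{center}.

Assume (b). We verify condition (ii) of Theorem \ref{main} for $\ker L$. Let $F:T\to\C(\ker L)$ be admissible and let $\ep>0$. Denote by $p_i$ the projection onto $E_i$. The mappings
\[
F_i(t)=\cl\bigl(p_iF(t)+B_{\ep/2}(0)\bigr),\qquad i=1,2,
\]
are admissible. Since $F(t)\subset\ker L$, the set $L(F_1(t),F_2(t))$ contains $LB_{\ep/2}(0)$. By the open mapping theorem it contains a ball about $0$ whose radius does not depend on $t$. Applying (b) to $f=0$, we find a uniformly continuous $f_1$ with $\dist(f_1(t),p_1F(t))<\ep$. By Lemma \ref{inter}(b), the mapping
\[
F'(t)=\{x\in F(t)\mid\|p_1x-f_1(t)\|\le2\ep\}
\]
is admissible. Repeat the argument with $F'$ in place of $F$ and $p_2$ in place of $p_1$. This gives an admissible $F''$ with $F''(t)\subset F(t)$ and $\diam F''(t)\le4\ep$.

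By iteration we obtain admissible mappings $F\supset F^{(1)}\supset F^{(2)}\supset\cdots$ with $\diam F^{(j)}(t)\le1/j$. For each $t$ their images have exactly one common point $g(t)$. For every $j$,
\[
\|g(t)-g(t')\|\le\frac1j+h\bigl(F^{(j)}(t),F^{(j)}(t')\bigr).
\]
So $g$ is a uniformly continuous selection of $F$. By Theorem \ref{main}, $\ker L$ is superreflexive.
\end{proof}

\begin{remark}
For the Minkowski sum $L(x,y)=x+y$ on $E\oplus E$ the kernel is isomorphic to $E$. Thus all uniformly interior, uniformly continuous selections of sums $F_1+F_2$ of admissible mappings split if and only if $E$ is superreflexive. By \cite[Theorem 2.3]{BR2}, these are exactly the spaces which contain nontrivial uniformly convex sets.
\end{remark}

\end{document}
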